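# On the eigenvalue condition numbers of a random matrix with prescribed singular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=U\Sigma V$, where $\Sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_N)$ is fixed and $U,V$ are independent Haar unitary or Haar orthogonal matrices. We compute the joint density of an eigenvalue of $A$ and its squared condition number $\mathcal O$, for every $N$ and $\Sigma$. In the orthogonal case the eigenvalue is taken to be real. We deduce that $\mathcal O$ obeys the limit laws of the Ginibre ensembles, both in the bulk and at the edge of the single ring. In the unitary case we prove the identity
$$\mathbb E\sum_{j}(\mathcal O_j-1)=\sum_{i\ne j}\left(\frac{\sigma_i^2+\sigma_j^2}{\sigma_i^2-\sigma_j^2}\log\frac{\sigma_i}{\sigma_j}-1\right)$$
and a local version of it. These establish a formula predicted by Belinschi, Nowak, Speicher and Tarnowski, and a conjecture of Burda, Spisak and Vivo on products of Ginibre matrices. We also find the limiting density when $\Sigma$ is a contraction differing from the identity in finitely many entries.

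## 1. Introduction and main results

A simple eigenvalue $\lambda_j$ with left and right eigenvectors $l_j,r_j$ has the *overlap*
$$\mathcal O_j=\frac{|l_j|^2|r_j|^2}{|l_j^*r_j|^2}\ge1,$$
which is the square of its condition number. Chalker and Mehlig [6] began the study of overlaps of random matrices by computing their mean in the complex Ginibre ensemble. The distribution was found twenty years later by Bourgade and Dubach [4] and by Fyodorov [10], who also treated the edge and the real eigenvalues of real Ginibre matrices. Further solvable cases include the spherical and truncated unitary ensembles [8] and the real elliptic ensemble [13]. Osman [18] proved universality for matrices with independent entries.

The other basic class of non-Hermitian ensembles consists of the bi-invariant matrices $U\Sigma V$. It contains all products of Ginibre matrices and of truncated Haar matrices. Its eigenvalues fill a single ring [14, 15], for which there is a local law [2], and exact formulae are available in the complex case [16, 19]. Its overlaps are less well understood. Belinschi, Nowak, Speicher and Tarnowski [3] obtained a formula for the limiting mean overlap, by an argument that lets $N\to\infty$ before removing a regularisation. For a product of $m$ complex Ginibre matrices, Burda, Spisak and Vivo [5] conjectured that
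$$\frac1N\,\mathbb E\sum_j\mathcal O_j=1+\frac m2(N-1).\tag{1.1}$$
To our knowledge neither statement has been proved, and the limit law of $\mathcal O_j$ has not been determined even for a product of two Ginibre matrices. We settle these three questions.

Our approach comes from the work of Little, Mezzadri and Simm [17] on the number of real eigenvalues of products of truncated orthogonal matrices. They start from an exact density made of a weight and a finite sum. They estimate the two factors separately and uniformly, and then recombine them by dominated convergence. We show that the joint density of an eigenvalue and its overlap has the same structure for arbitrary singular values.

Put $\beta=1$ if $\mathbb F=\mathbb R$ and $\beta=2$ if $\mathbb F=\mathbb C$. Let $U,V$ be independent and Haar distributed on $O(N)$ or $U(N)$ accordingly. We assume that $N\ge3$ and that the $\sigma_j$ are positive and not all equal. Let $p_N(z,q)$ be the intensity on $\mathbb F\times(0,1)$ of the points $(\lambda_j,1/\mathcal O_j)$, where $\lambda_j$ runs over the eigenvalues of $A=U\Sigma V$ that lie in $\mathbb F$. The *law of $\mathcal O$ at $z$* is the law of $1/q$ under the probability density proportional to $p_N(z,\cdot)$. We always exclude the null set of $z$ with $|z|\in\{0,\sigma_1,\dots,\sigma_N\}$.

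Let $\nu$ be a probability measure on $(0,\infty)$ that is not a point mass, and set $\varrho_\pm=(\int\sigma^{\pm2}d\nu)^{\pm1/2}$. For $\varrho_-<\varrho<\varrho_+$, the strictly decreasing function
$$t\mapsto\int\frac{\sigma^2-\varrho^2}{(1-t)\varrho^2+t\sigma^2}\,d\nu(\sigma)\tag{1.2}$$
has a unique zero in $(0,1)$, which we call $1-F_\nu(\varrho)$. We put $F_\nu=0$ on $[0,\varrho_-]$ and $F_\nu=1$ on $[\varrho_+,\infty)$. This is the radial distribution function of Haagerup and Larsen [15].

Our hypothesis for the limit theorems is the weak convergence
$$\frac1N\sum_j\delta_{\sigma_j}\to\mu,\tag{1.3}$$
where $\mu$ is a probability measure on $(0,\infty)$ that is not a point mass. From now on $F$ and $\varrho_\pm$ refer to $\mu$.

**Theorem 1.1.** *Assume (1.3), and let $z_N\to z$ in $\mathbb F$ with $\varrho_-<|z|<\varrho_+$. Define*
$$\kappa=\frac{2F(|z|)\,(1-F(|z|))}{|z|\,F'(|z|)}.$$
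*Then the law of $\beta\kappa N/(2\mathcal O)$ at $z_N$ converges in total variation to the law with density $y^{\beta-1}e^{-y}$ on $(0,\infty)$.*

No bound on $\Sigma$ or $\Sigma^{-1}$ is needed here, and $\mu$ need not have a density. At the edge the overlap is of order $\sqrt N$. For $u\in\mathbb R^\beta$, write $\Delta(u)=1$ if $\beta=1$ and $\Delta(u)=u_1-u_2$ if $\beta=2$.

**Theorem 1.2.** *Assume (1.3) and $\sup_N\|\Sigma\|<\infty$. Put $\chi_+=\varrho_+^{-4}\int\sigma^4d\mu-1$, and let $z_N\in\mathbb F$ satisfy*
$$|z_N|^2=\Big(1+\zeta_N\sqrt{\chi_+/N}\Big)\frac1N\sum_j\sigma_j^2,\qquad \zeta_N\to\zeta\in\mathbb R.$$
*Then the law of $\sqrt{\chi_+N}/\mathcal O$ at $z_N$ converges in total variation to the law on $(0,\infty)$ with density proportional to $y^{\beta-1}\Psi_\zeta(y)$, where*
$$\Psi_\zeta(y)=e^{\beta(2\zeta y-y^2)/4}\int_{(0,\infty)^\beta}\Delta(u)^2\prod_{j=1}^\beta(u_j+y)\,e^{-(u_j+\zeta)^2/2}\,du .$$

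If $\Sigma^{-1}$ is bounded, the inner edge is covered by applying Theorem 1.2 to $A^{-1}$.

Both theorems apply to random $\Sigma$ after conditioning on it. For example, take the product of $m$ independent $N\times N$ corners of Haar matrices of size $N+L$, with $L/N\to\gamma>0$, as in [17]. Then $F(\varrho)=\gamma\varrho^{2/m}/(1-\varrho^{2/m})$ on the support [1], so
$$\kappa=m\big(1-(1+\gamma)|z|^{2/m}\big).$$

In the complex case the mean overlap has a simple form at finite $N$.

**Theorem 1.3.** *Let $\beta=2$. Let $\xi$ be uniform on the unit sphere of $\mathbb C^N$, and put $\nu=\sum_j|\xi_j|^2\delta_{\sigma_j}$. Then the measure $\mathbb E\sum_j(\mathcal O_j-1)\delta_{\lambda_j}$ has density*
$$\frac{N(N+1)}{\pi|z|^2}\,\mathbb E\big[F_\nu(|z|)\,(1-F_\nu(|z|))\big].\tag{1.4}$$

**Corollary 1.4.** *Let $\beta=2$.*

*(i) If $\Sigma$ is independent of $U,V$ and (1.3) holds in probability, then $N^{-2}$ times the density (1.4) tends to $F(|z|)(1-F(|z|))/(\pi|z|^2)$ for every $z\neq0$.*

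*(ii) For fixed $\Sigma$, with $\ell_{ij}=\log(\sigma_i/\sigma_j)$ and $0\coth0=1$,*
$$\mathbb E\sum_j(\mathcal O_j-1)=\sum_{i\ne j}(\ell_{ij}\coth\ell_{ij}-1).$$

*(iii) The quantity $\mathbb E\sum_j(\mathcal O_j-1)$ is additive under products of independent, invertible, bi-unitarily invariant matrices. In particular, (1.1) holds.*

Part (i) is the formula of [3].

Our last result concerns matrices that are close to being unitary or orthogonal. Such matrices model chaotic scattering with $L$ open channels, where $\mathcal O$ is called the Petermann factor; see [12] for its law in a one-channel Hamiltonian model.

**Theorem 1.5.** *Fix $T=\mathrm{diag}(\tau_1,\dots,\tau_L)$ with $0<\tau_j<1$. Let $\Sigma^2=(1-T)\oplus I_{N-L}$ and $|z|^2=1-u/N$. Then, locally uniformly in $u>0$ and $0<q<1$, the function $N^{-\beta}p_N(z,q)$ tends to*
$$\frac{(q/2\pi)^{\beta-1}e^{-\beta u/2}}{(1-q)^{2\beta}\det(1-T)^{\beta/2}}\;\mathbb E\Big[\delta(\xi^*T\xi-u)\,\delta\big(\eta^*\tfrac{T}{1-T}\eta-u\big)\int_{[0,1]^\beta}\Delta(t)^2\prod_{j=1}^\beta e^{ut_j}\det(1-t_jT)\,\vartheta_{t_j}\,dt\Big].$$
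*Here $\eta=\sqrt q\,\xi+\sqrt{1-q}\,\xi'$, where $\xi,\xi'$ are independent standard Gaussian vectors in $\mathbb F^L$, and*
$$\vartheta_t=t(1-t)\Big(\xi^*\tfrac{T^2}{1-tT}\xi\Big)\Big(\eta^*\tfrac{T^2}{(1-T)(1-tT)}\eta\Big)+\Big|u\sqrt q-\eta^*\tfrac{T}{1-tT}\xi\Big|^2 .$$

We do not treat off-diagonal overlaps or the non-real eigenvalues of real matrices.

Section 2 states the exact formula for $p_N$ and two estimates, and deduces Theorems 1.1 and 1.2 from them. The formula is proved in Section 3. Section 4 treats the mean overlap and Section 5 proves Theorem 1.5. The two estimates are proved in Section 6.

## 2. Plan of the proof and leading order behaviour

Fix $z$ and put
$$H=\Sigma^2/|z|^2,\qquad B_t=1-t+tH,\qquad Y_t=(H-1)B_t^{-1}.$$
For $r,l\in\mathbb F^N$ define
$$\Theta_t=t(1-t)\,\big(r^*(H-1)Y_t\,r\big)\big(l^*(1-H^{-1})Y_t\,l\big)+|l^*Y_t\,r|^2$$
and
$$f(r,l)=\int_{[0,1]^\beta}\prod_{j=1}^\beta\Theta_{t_j}\det B_{t_j}\;m_N(dt),\qquad m_N(dt)=\begin{cases}(N-1)\,dt,&\beta=1,\\ \tfrac12N^2(N^2-1)\Delta(t)^2\,dt,&\beta=2.\end{cases}$$
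Let $\mathbb E_q$ be the uniform average over pairs of unit vectors with $l^*r=\sqrt q$.

**Theorem 2.1.** *We have*
$$p_N(z,q)=\frac{(q/\pi)^{\beta-1}}{|z|^\beta(1-q)^{2\beta}(\det H)^{\beta/2}}\;\mathbb E_q\big[\delta(r^*Hr-1)\,\delta(l^*H^{-1}l-1)\,f(r,l)\big].\tag{2.1}$$

Since $1$ is not an eigenvalue of $H$, each delta function is a smooth measure on a regular level set in the sphere. Thus (2.1) always makes sense as a measure in $q$. In the settings of our limit theorems it will turn out to be a continuous function.

The two delta functions play the part of the two weights in [17]. The factor $f$ is a moment of a characteristic polynomial in dimension $N-2$, as is the finite sum $f_{N-2,L}$ in that paper.

### 2.1. Estimates for the two factors

We call the settings of Theorems 1.1 and 1.2 the *bulk* and the *edge*, and we take $z=z_N$. Put $\theta=1$ in the bulk and $\theta=N^{-1/2}$ at the edge. We take $N$ large and write $\mathrm{tr}=N^{-1}\mathrm{Tr}$. The positive constants $c,C$ do not depend on $N,q,t$.

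Note that $\partial_tY_t=-Y_t^2$. Let $s$ be the zero of $t\mapsto\mathrm{tr}\,Y_t$ that tends to $1-F(|z|)$ in the bulk and to $0$ at the edge. At the edge it may be negative. Define
$$Y=Y_s,\qquad K=H^{1/2}B_s^{-1},\qquad\chi=\mathrm{tr}\,Y^2,\qquad v=\mathrm{tr}\,K^2,\qquad\kappa_N=\frac{1-v}{v}.$$
In both settings $c(1+H)\le B_s\le C(1+H)$. Hence $Y$ and $K$ are bounded, and $\chi$ and $v$ have positive limits. Also
$$K^2=(1-sY)(1+(1-s)Y),\qquad v=1-s(1-s)\chi.\tag{2.2}$$

The derivative of $Y$ with respect to $\log|z|^2$, at fixed $s$, is $-K^2$. Implicit differentiation in (1.2) therefore gives $v/\chi\to|z|F'(|z|)/2$ in the bulk, and so $\kappa_N\to\kappa$.

At the edge we have $\mathrm{tr}\,Y_0=-(\zeta+o(1))\sqrt{\chi_+/N}$. It follows that
$$\chi\to\chi_+,\qquad v\to1,\qquad s\sqrt{\chi N}\to-\zeta,\qquad\kappa_N\sqrt{N/\chi}\to-\zeta.\tag{2.3}$$

We move the exponentially large part of $f$ into the weight by setting
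$$e_N(t)=\frac{\det B_t}{\det B_s},\qquad w_q(\phi)=\frac{(\det B_s)^\beta}{(1-q)^{2\beta}(\det H)^{\beta/2}}\,\mathbb E_q\big[\delta(r^*Hr-1)\,\delta(l^*H^{-1}l-1)\,\phi\big].$$
Then (2.1) becomes
$$p_N(z,q)=\frac{(q/\pi)^{\beta-1}}{|z|^\beta}\int_{[0,1]^\beta}w_q\Big(\prod_j\Theta_{t_j}\Big)\prod_je_N(t_j)\;m_N(dt).\tag{2.4}$$

**Proposition 2.2.** *If $t-s=O(N^{-1/2})$, then $e_N(t)\sim e^{-N\chi(t-s)^2/2}$. For all $t\in(0,1)$ and all $(r,l)$ in the support of $w_q$,*
$$e_N(t)(1+\Theta_t)\le Ce^{-cN(t-s)^2}.\tag{2.5}$$

**Proposition 2.3.** *For polynomials $\phi$ of degree at most eight, $w_q(\phi)$ is continuous in $q$. There is $c_1>0$ such that, for all $q,t\in(0,1)$ with $|t-s|\le c_1$,*
$$w_q(1)\le CNe^{-cN\theta q},\qquad w_q(\Theta_t^2)\le CNe^{-cN\theta q}\,(t+q+N^{-1})^2.\tag{2.6}$$
*If in addition $N\theta q=O(1)$ and $t-s=O(N^{-1/2})$, then*
$$w_q(1)\sim\frac{\beta N}{4\pi\chi v^{\beta/2}}\exp\Big(-\frac{\beta N}{2}\Big(\kappa_Nq+\frac{\chi q^2}{2}\Big)\Big),\tag{2.7}$$
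$$w_q\Big(\big|\Theta_t-\chi^2(t(1-t)+q)\big|^2\Big)=o(N\theta^2).\tag{2.8}$$

### 2.2. Proof of Theorems 1.1 and 1.2

Put $y=\beta\kappa Nq/2$ in the bulk and $y=\sqrt{\chi_+N}\,q$ at the edge. In either case $y$ is a constant multiple of $N\theta q$.

By (2.5) and (2.6), the part of the integral in (2.4) where some $|t_j-s|>c_1$ is $O(e^{-cN-cy})$. On the remaining part, (2.5), (2.6) and the Cauchy–Schwarz inequality bound the integrand by
$$CN\theta^\beta e^{-cy}\prod_j\big(1+y+\sqrt N|t_j-s|\big)\,e^{-cN(t_j-s)^2}.\tag{2.9}$$
We may therefore use dominated convergence in the variables $\sqrt N(t_j-s)$. For fixed $y$, (2.8) gives
$$p_N(z,q)\sim\frac{(q/\pi)^{\beta-1}}{|z|^\beta}\,w_q(1)\int_{[0,1]^\beta}\prod_j\chi^2\big(t_j(1-t_j)+q\big)\,e^{-N\chi(t_j-s)^2/2}\;m_N(dt).\tag{2.10}$$

In the bulk we may replace $\chi^2(t_j(1-t_j)+q)$ by $\chi^2s(1-s)=\chi v\kappa_N$. The Gaussian integral that remains is asymptotic to $\sqrt{2\pi N/\chi}$ if $\beta=1$, and to $2\pi N^2/\chi^2$ if $\beta=2$. With (2.7) we obtain
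$$p_N(z,q)\,\frac{dq}{dy}\sim\Big(\frac{\beta Nv}{2\pi\chi|z|^2}\Big)^{\beta/2}\,y^{\beta-1}e^{-y}.\tag{2.11}$$

At the edge we substitute $t_j=u_j/\sqrt{\chi N}$ in (2.10). Then (2.3) and (2.7) give
$$p_N(z,q)\sim\frac{N}{4\pi|z|^\beta}\Big(\frac{Nq}{\pi}\Big)^{\beta-1}\Psi_\zeta(y).\tag{2.12}$$

Divide (2.11) and (2.12) by their powers of $N$. By (2.9), the left sides are then at most $C(1+y)^3e^{-cy}$ over the whole range of $y$. The convergence therefore holds in $L^1(dy)$, and normalising proves both theorems. $\square$

## 3. Proof of Theorem 2.1

Conjugation by $V$ preserves eigenvalues and overlaps, so we may take $A=U\Sigma$. Then $A/z$ has the law of $M=UH^{1/2}$. Put $\omega_n=\pi^{\beta n/2}/\Gamma(\beta n/2)$. Thus $\omega_1=\pi^{\beta-1}$ and
$$\int_{\mathbb F^n}\delta(|x|^2-b)\,dx=\omega_nb^{\beta n/2-1}.\tag{3.1}$$

Let $r,l$ be unit vectors with $r^*Hr=l^*H^{-1}l=1$. The conditions $Mr=r$ and $M^*l=l$ say that $UH^{1/2}r=r$ and $UH^{-1/2}l=l$. The pairs $(H^{1/2}r,H^{-1/2}l)$ and $(r,l)$ have the same Gram matrix, so these conditions define a coset. Conditioning on one or both of them means taking $U$ uniform on the corresponding coset.

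Part (a) of the next lemma is the usual Kac–Rice formula for eigenvalues; see [7, 9]. Part (b) fixes the left eigenvector as well. This doubles the power of the determinant, which becomes a polynomial even when $\beta=1$.

**Lemma 3.1.** *(a) Let $r$ be a uniform unit vector and let $M'$ be the compression of $M$ to $r^\perp$. For Borel $\phi\ge0$,*
$$\mathbb E\sum_{\lambda_j\in\mathbb F}\phi(\lambda_j,1/\mathcal O_j)=\int_{\mathbb F}\frac{dz}{\omega_1|z|^\beta}\,\mathbb E\Big[\delta(r^*Hr-1)\,\mathbb E\big(|\det(1-M')|^\beta\,\phi(z,1/\mathcal O)\,\big|\,Mr=r\big)\Big],$$
*where $\mathcal O$ is the overlap of the eigenvalue $1$ of $M$.*

*(b) With $D=|\det(1-M+lr^*)|$,*
$$p_N(z,q)=\frac{q^{\beta-1}}{\omega_1|z|^\beta(\det H)^{\beta/2}}\,\mathbb E_q\Big[\delta(r^*Hr-1)\,\delta(l^*H^{-1}l-1)\,\mathbb E\big(D^{2\beta}\,\big|\,Mr=r,\ M^*l=l\big)\Big].$$

*Proof.* We first prove the identities averaged over $\Sigma$, when $A$ has a smooth bi-invariant density with compact support in $GL_N(\mathbb F)$. By invariance we may rotate $r$ and $l$ so that $A^*A$ is diagonal. The projective space of $\mathbb F^N$ has volume $\omega_N/\omega_1$.

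For (a), parametrise a matrix with a marked eigenvalue by $z$, the line through $r$, and a point of the affine space $\{Ar=zr\}$. Differentiating $Ar=zr$ shows that the Jacobian is $|z|^{\beta(N-1)}|\det(1-M')|^\beta$. Lebesgue measure on the affine space is $\delta(Ar-zr)\,dA$. By (3.1), the average of this delta function over $U$ is
$$\omega_N^{-1}|z|^{-\beta N}\,\delta(r^*Hr-1).\tag{3.2}$$
Multiplying (3.2) by the Jacobian and by $\omega_N/\omega_1$ gives (a).

For (b), the parameters are $z$, the lines through $r$ and $l$, and the map $S=A-z:r^\perp\to l^\perp$. We choose the phases so that $l^*r=\sqrt q$. Differentiating $Sr=0$ and $l^*S=0$ gives
$$l^*(dA)r=\sqrt q\,dz,\qquad (dA)r=r\,dz-S\,dr,\qquad l^*dA=l^*dz-(dl)^*S.$$
The differential is thus block triangular, and the Jacobian is $q^{\beta/2}|z|^{2\beta(N-1)}D^{2\beta}$. Lebesgue measure for $S$ is
$$\delta(Ar-zr)\,\delta_{r^\perp}(A^*l-\bar zl)\,dA.$$

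The first delta function again contributes (3.2). For the second, condition on $Mr=r$ and put $e=H^{1/2}r$. Then $U^*l=\sqrt q\,e+x$, where $x$ is uniform on the sphere $|x|^2=1-q$ in $e^\perp$. Moreover,
$$M^*l-l=H^{1/2}(x-x_0),\qquad x_0=H^{-1/2}l-\sqrt q\,e\in e^\perp,\qquad|x_0|^2=l^*H^{-1}l-q.$$
The map $H^{1/2}:e^\perp\to r^\perp$ has determinant of modulus $(\det H)^{1/2}$. By (3.1), the second delta function therefore contributes
$$\frac{\delta(l^*H^{-1}l-1)}{|z|^{\beta(N-1)}(\det H)^{\beta/2}\,\omega_{N-1}(1-q)^{\beta(N-1)/2-1}}.$$
For two independent uniform lines, $q$ has density
$$\frac{\omega_1\omega_{N-1}}{\omega_N}\,q^{\beta/2-1}(1-q)^{\beta(N-1)/2-1}.$$
Multiplying all these factors by $(\omega_N/\omega_1)^2$ gives (b).

Now let the law of the singular values shrink to a given $\Sigma$. Take a continuous test function with compact support in the set where $0<q<1$ and $|z|\notin\{0,\sigma_1,\dots,\sigma_N\}$. The right sides are continuous at $\Sigma$ because the level sets are regular. The left sides are continuous because $U\Sigma$ almost surely has simple eigenvalues. Indeed, its discriminant is analytic in $U$ and is non-zero at signed cyclic permutation matrices, which occur in every component of the group.

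It remains to check that no mass lies outside this set. The pairs $(U,\mathbb Fr)$ with $U\Sigma r\in\mathbb Fr$ form a bundle over projective space, of the same dimension as the group. Since $\Sigma$ is not scalar, the condition $|\Sigma r|=\sigma_i$ defines a null subset of this bundle, and its image in the group is null. So almost surely no eigenvalue in $\mathbb F$ has modulus $\sigma_i$. This also excludes $\mathcal O_j=1$, since that would make $|\lambda_j|$ a singular value. $\square$

**Lemma 3.2.** *Let $X,Z$ be square matrices over $\mathbb F$ of size $n=N-2$, and let $U'$ be a Haar matrix of that size. Then*
$$\mathbb E|\det(X-U'Z)|^{2\beta}=\int_{[0,1]^\beta}\prod_{j=1}^\beta\det\big((1-t_j)X^*X+t_jZ^*Z\big)\,m_N(dt).$$

*Proof.* By factoring out $\det X$ and using continuity, we may assume $X=1$.

For $\beta=2$, Fyodorov and Khoruzhenko [11] proved that the left side is the average of $\prod_{j=1}^2\det(1+x_jZ^*Z)$ under the probability density on $(0,\infty)^2$ proportional to $\Delta(x)^2\prod_j(1+x_j)^{-n-4}$. Substitute $x_j=t_j/(1-t_j)$, and fix the constant by taking $Z=0$.

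For $\beta=1$, expand the determinant in exterior powers. These are pairwise inequivalent, absolutely irreducible representations of $O(n)$. Schur orthogonality gives $\sum_k\mathsf e_k(Z^*Z)/\binom nk$, where $\mathsf e_k$ is the $k$th elementary symmetric function of the eigenvalues. Now use $\binom nk^{-1}=(n+1)\int_0^1t^k(1-t)^{n-k}dt$. $\square$

*Proof of Theorem 2.1.* Put $g=(H-1)r$, a non-zero vector orthogonal to $r$, and let $W=\{r,g\}^\perp$. A subscript $W$ denotes compression to $W$. If $B>0$ and the columns of $E$ form a basis of $W^\perp$, the Schur complement formulae give
$$\det B_W=\det B\,\frac{\det(E^*B^{-1}E)}{\det(E^*E)},\qquad (B_W)^{-1}\oplus0=B^{-1}-B^{-1}E(E^*B^{-1}E)^{-1}E^*B^{-1}.$$
Take $B=B_t$ and $E=(B_tr,g)=(r+tg,g)$. Then $E^*B_t^{-1}E=\mathrm{diag}(1,a_t)$, where $a_t=r^*(H-1)Y_tr$. Hence
$$|g|^2\det(B_t)_W=a_t\det B_t,\qquad l^*\big((B_t)_W^{-1}\oplus0\big)l=l^*B_t^{-1}l-q-\frac{|l^*Y_tr|^2}{a_t}.\tag{3.3}$$

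Under the conditioning in Lemma 3.1(b) we have $M^*r=M^*Mr=Hr$. Therefore
$$l^*(1-M+lr^*)=r^*,\qquad r^*(1-M+lr^*)=\sqrt q\,r^*-g^*.$$
So $1-M+lr^*$ maps $W$ into $\{r,l\}^\perp$, and the complementary $2\times2$ block has determinant of modulus $|g|/\sqrt{1-q}$. Let $P$ be the orthogonal projection onto $\{r,l\}^\perp$, and put $X=P|_W$ and $Z=PM|_W$. Then
$$D^2=\frac{|g|^2}{1-q}\,|\det(X-Z)|^2.$$

The conditional law of $M$ is invariant under left multiplication by isometries of $\{r,l\}^\perp$, so Lemma 3.2 applies. For $x\in W$ we have $r^*x=r^*Mx=0$ and $l^*Mx=l^*x$. Consequently
$$(1-t)X^*X+tZ^*Z=\Big(B_t-\frac{ll^*}{1-q}\Big)_W .$$
By (3.3), the determinant of this matrix, multiplied by $|g|^2/(1-q)$, equals
$$\frac{\det B_t}{(1-q)^2}\Big(a_t\,(1-l^*B_t^{-1}l)+|l^*Y_tr|^2\Big).$$
Finally, $1-B_t^{-1}=t(1-H^{-1})+t(1-t)(1-H^{-1})Y_t$ and $l^*(1-H^{-1})l=0$. So the last bracket is $\Theta_t$. The conditional mean of $D^{2\beta}$ is therefore $(1-q)^{-2\beta}f(r,l)$, which proves (2.1). $\square$

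## 4. The mean overlap

In this section $\beta=2$.

*Proof of Theorem 1.3.* We use Lemma 3.1(a), with $g$, $W$ and $a_t$ as above. In the decomposition $\mathbb Cr\oplus r^\perp$,
$$M=\begin{pmatrix}1&g^*\\0&M'\end{pmatrix},\qquad \mathcal O-1=|g^*(1-M')^{-1}|^2 .$$
Put $n=N-1$. Let $x_1,\dots,x_{n-1}$ be an orthonormal eigenbasis of $H_W$, with eigenvalues $b_i$. Then $M'x_i=\sqrt{b_i}\,u_i$, where $(u_i)$ is a uniform orthonormal frame in $r^\perp$. Cramer's rule gives
$$(\mathcal O-1)\,|\det(1-M')|^2=|g|^2\,\Big|\bigwedge_{i}\big(x_i-\sqrt{b_i}\,u_i\big)\Big|^2 .$$

Expand the wedge product. The cross terms have mean zero, because each $u_i$ may be multiplied by an independent phase. Consider a term containing $k$ of the $u_i$. Apart from the factors $b_i$, its squared norm is that of the projection of their wedge product onto the $k$th exterior power of a fixed $(k+1)$-dimensional subspace. By invariance its mean is
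$$\frac{k+1}{\binom nk}=N(N+1)\int_0^1t^{k+1}(1-t)^{n-k}\,dt.$$
Summing over all terms and using the first identity in (3.3), we find
$$\mathbb E\big((\mathcal O-1)|\det(1-M')|^2\,\big|\,Mr=r\big)=N(N+1)\int_0^1t(1-t)\,a_t\det B_t\,dt .$$

Write the average over $r$ as $\omega_N^{-1}\int\delta(|r|^2-1)\,dr$, and substitute $r=B_t^{-1/2}\xi$. The Jacobian cancels $\det B_t$. We have
$$|r|^2=|\xi|^2-t\,\xi^*Y_t\xi,\qquad r^*Hr=|\xi|^2+(1-t)\,\xi^*Y_t\xi,\qquad a_t=\xi^*Y_t^2\xi.\tag{4.1}$$
The first two relations form a linear map of determinant one. The required density is therefore
$$\frac{N(N+1)}{\pi|z|^2}\,\mathbb E\int_0^1t(1-t)\,\delta(\xi^*Y_t\xi)\;\xi^*Y_t^2\xi\;dt,$$
with $\xi$ uniform on the sphere. The function $t\mapsto\xi^*Y_t\xi$ is (1.2) for the measure $\nu$, and its derivative is $-\xi^*Y_t^2\xi$. So the inner integral equals $F_\nu(|z|)(1-F_\nu(|z|))$. $\square$

*Proof of Corollary 1.4.* (i) For bounded $\phi$, the variable $\int\phi\,d\nu$ has conditional mean $N^{-1}\sum_j\phi(\sigma_j)$ and conditional variance $O(1/N)$. Hence $\nu\to\mu$ in probability. For each $t\in(0,1)$ the integrand in (1.2) is bounded and continuous, and the limiting function is strictly decreasing in $t$. It follows that $F_\nu(|z|)\to F(|z|)$ in probability. Bounded convergence completes the proof.

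(ii) The graph of $F_\nu$ over its ring is parametrised by $x\in(0,\infty)$ through
$$F_\nu=\int\frac{x}{\sigma^2+x}\,d\nu(\sigma),\qquad \varrho^2=x\,\frac{1-F_\nu}{F_\nu},$$
as one checks by substitution in (1.2). Therefore
$$\int_{\mathbb C}\frac{F_\nu(1-F_\nu)}{\pi|z|^2}\,dz=\int F_\nu(1-F_\nu)\,d\log\varrho^2=\int_0^\infty F_\nu(1-F_\nu)\,\frac{dx}{x}-1 .$$
The integral $\int_0^\infty\sigma_j^2(\sigma_i^2+x)^{-1}(\sigma_j^2+x)^{-1}dx$, symmetrised in $i$ and $j$, equals $\ell_{ij}\coth\ell_{ij}$. So the right side is
$$\sum_{i\neq j}|\xi_i|^2|\xi_j|^2(\ell_{ij}\coth\ell_{ij}-1).$$
Now use $\mathbb E|\xi_i|^2|\xi_j|^2=1/(N(N+1))$ for $i\ne j$.

(iii) Write $A=QR$, with $Q$ unitary and $R$ upper triangular with positive diagonal. The Gelfand–Naimark integral (see [16]) states that
$$\mathbb E\prod_iR_{ii}^{2(k_i-N+i)}=\det\big[\sigma_i^{2k_j}\big]\prod_{i<j}\frac{j-i}{(k_i-k_j)(\sigma_i^2-\sigma_j^2)},$$
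with coinciding values handled by continuity. Choose $k_i=N-i+\alpha(N+1-2i)/2$. The determinant is then of Vandermonde type, and the right side becomes
$$\prod_{i<j}\frac{\sinh((1+\alpha)\ell_{ij})}{(1+\alpha)\sinh\ell_{ij}}.$$
Differentiating at $\alpha=0$ and comparing with (ii) gives
$$\mathbb E\sum_j(\mathcal O_j-1)=\sum_{i<j}\mathbb E\log\frac{R_{ii}^2}{R_{jj}^2}.\tag{4.2}$$

If $A_2=Q_2R_2$, then $A_1A_2=(A_1Q_2)R_2$, and $A_1Q_2$ has the law of $A_1$. So the right side of (4.2) is additive, conditionally on the singular values of the factors. The left side is non-negative, so we may average over these singular values.

For a Ginibre matrix, $R_{ii}^2$ is a Gamma variable of shape $N+1-i$. With $\psi=\Gamma'/\Gamma$, the right side of (4.2) is
$$\sum_{k=1}^{N-1}k(N-k)\big(\psi(k+1)-\psi(k)\big)=\frac{N(N-1)}2 .$$
Adding $m$ such contributions proves (1.1). $\square$

## 5. The regime of weak non-unitarity

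*Proof of Theorem 1.5.* Under $\mathbb E_q$ we may write $l=\sqrt q\,r+\sqrt{1-q}\,r'$, where $r,r'$ are two columns of a Haar matrix. Their top $L\times2$ block $X$ has density proportional to $\det(1-X^*X)^{\beta(N-L-1)/2-1}$. Let $\xi,\eta$ consist of the first $L$ coordinates of $\sqrt N\,r$ and $\sqrt N\,l$. Their joint density then converges locally uniformly to the Gaussian density in the statement.

The matrix $H$ is scalar on the last $N-L$ coordinates. Hence every form in (2.1) depends only on $\xi,\eta$ and $q$. The product of the delta functions is exactly
$$N^2\,\delta(\xi^*T\xi-u)\,\delta\big(\eta^*T(1-T)^{-1}\eta-u/|z|^2\big).$$
It is supported on a product of two bounded ellipsoids. Uniformly on these ellipsoids and in $t\in[0,1]$,
$$\det B_t\to e^{ut}\det(1-tT),\qquad N\,l^*Y_tr\to u\sqrt q-\eta^*\tfrac{T}{1-tT}\xi,$$
$$N\,r^*(H-1)Y_tr\to\xi^*\tfrac{T^2}{1-tT}\xi,\qquad N\,l^*(1-H^{-1})Y_tl\to\eta^*\tfrac{T^2}{(1-T)(1-tT)}\eta .$$
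Thus $N^2\Theta_t\to\vartheta_t$. Insert these limits in (2.1), using $\det H=\det B_1$ and $m_N(dt)\sim\beta^{-1}N^{\beta^2}\Delta(t)^2dt$. The total power of $N$ is $2-2\beta+\beta^2=\beta$, and the stated limit follows. $\square$

## 6. Laplace asymptotics for the two factors

We return to the notation of Section 2.1 and substitute
$$r=B_s^{-1/2}\xi,\qquad l=H^{1/2}B_s^{-1/2}\eta.$$
The Jacobian is $(\det H)^{\beta/2}(\det B_s)^{-\beta}$. Define
$$\mathbf X=\big(|\xi|^2,\ |\eta|^2,\ \xi^*Y\xi,\ \eta^*Y\eta,\ \eta^*K\xi\big)\in\mathbb R^4\times\mathbb F=\mathbb R^d,\qquad d=4+\beta.$$
By (4.1) and its analogue for $l$, the five constraints on $(r,l)$ are equivalent to
$$\mathbf X=\mathbf x:=(1,1,0,0,\sqrt q),$$
through a linear map of determinant $\pm1$. With $J_t=B_sB_t^{-1}=(1+(t-s)Y)^{-1}$, we also have
$$\Theta_t=t(1-t)\,(\xi^*Y^2J_t\xi)(\eta^*Y^2J_t\eta)+|\eta^*KYJ_t\xi|^2.\tag{6.1}$$

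*Proof of Proposition 2.2.* We have $e_N(t)=\det(1+(t-s)Y)$ and $\mathrm{tr}\,Y=0$. Taylor expansion gives the first claim.

Since $B_t\ge t(1-t)(1+H)$ and $B_t\ge\min(1,H)$, the matrices $t(1-t)J_t$ and $K^2J_t=H(B_sB_t)^{-1}$ are bounded. On the support of $w_q$ we have $|\xi|=|\eta|=1$, so (6.1) gives $\Theta_t\le C\|J_t\|$.

Now $e_N(t)\|J_t\|$ is the product $\prod_j(1+(t-s)Y_j)$ with one factor omitted. The inequality $\log(1+x)\le x-cx^2$ holds for $-1<x\le C$. It bounds both the full product and the shortened one by $Ce^{-cN(t-s)^2}$. $\square$

*Proof of Proposition 2.3.* We use the classical device of an exponential tilt followed by a local limit theorem. One explicit tilt will serve for all $q$.

*The tilt.* Put
$$G=1+q(\tfrac12-s)Y,\qquad\epsilon=qs(1-s)+\frac{q^2}{4(1-q)}.$$
We have $G=1-q+\frac q2(1+H)B_s^{-1}>0$. From (2.2) we get the identity
$$G^2-qK^2=(1-q)(1+\epsilon Y^2).\tag{6.2}$$
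Moreover,
$$\epsilon\ge\frac{cq}{1-q}\ \text{ in the bulk},\qquad\epsilon\ge\frac{q^2}{8(1-q)}-\frac CN\ \text{ at the edge}.\tag{6.3}$$

Under $\widetilde{\mathbb E}$, let the pairs $(\xi_j,\eta_j)$ be independent centred Gaussian vectors in $\mathbb F^2$, circularly symmetric if $\beta=2$, with covariance $\mathsf C_j/N$. Here
$$\mathsf C_j=\frac1{1+\epsilon Y_j^2}\begin{pmatrix}G_j&\sqrt q\,K_j\\ \sqrt q\,K_j&G_j\end{pmatrix},\qquad \mathsf C_j^{-1}=\frac1{1-q}\begin{pmatrix}G_j&-\sqrt q\,K_j\\ -\sqrt q\,K_j&G_j\end{pmatrix}.$$
By (6.2) and (6.3), these matrices satisfy $c(1-q)\le\mathsf C_j\le C$.

On the set $\mathbf X=\mathbf x$, the quadratic form defined by the $\mathsf C_j^{-1}$ equals $(2-2q)/(1-q)=2$. So the Gaussian density is constant there. By (3.1), the normalising constant of $\mathbb E_q$ is
$$\iint\delta(|r|^2-1)\,\delta(|l|^2-1)\,\delta(l^*r-\sqrt q)\,dr\,dl=\omega_N\omega_{N-1}(1-q)^{\beta(N-1)/2-1}.$$
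Combining these facts gives the exact formula
$$w_q(\phi)=k_N\,(1-q)^{1-3\beta/2}\det(1+\epsilon Y^2)^{-\beta/2}\;\widetilde{\mathbb E}\big[\delta(\mathbf X-\mathbf x)\,\phi\big].\tag{6.4}$$
By Stirling's formula, the constant satisfies
$$k_N=\frac{(2\pi e/\beta N)^{\beta N}}{\omega_N\omega_{N-1}}\sim\frac{4\pi}{\beta N}\Big(\frac{2\pi}{\beta N}\Big)^{\beta/2}.$$

*Bounds for the density.* Choose two disjoint compact intervals in $(0,\infty)$ whose interiors have positive $\mu$-mass. We can form $cN$ disjoint pairs $(j,j')$ with $\sigma_j$ in the first interval and $\sigma_{j'}$ in the second. For each pair, $|Y_j-Y_{j'}|\ge c$ and $K_j\ge c$.

For $\mathbf k\in\mathbb R^4\times\mathbb F$, the variable $\mathbf k\cdot\mathbf X$ is a sum of Hermitian forms in the pairs $(\xi_j,\eta_j)$. The $j$th form has diagonal entries $k_1+k_3Y_j$ and $k_2+k_4Y_j$, and off-diagonal entries of modulus $|k_5|K_j/2$. So in each pair $(j,j')$, one of the two forms has norm at least $c|\mathbf k|$. Evaluating the Gaussian integrals gives
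$$\big|\widetilde{\mathbb E}\,e^{i\mathbf k\cdot\mathbf X}\big|\le\big(1+c(1-q)^2|\mathbf k|^2/N^2\big)^{-cN}.\tag{6.5}$$
By Fourier inversion, $\mathbf X$ has a density that is jointly continuous in its argument and in $q$, and is at most $CN^{d/2}(1-q)^{-d}$.

The same is true of the part of $\mathbf X$ coming from any set of indices that contains a third of the pairs. A monomial of degree at most eight involves at most eight indices. Conditioning on those indices proves the continuity claim.

Let $\mathcal Z$ be one of the three sesquilinear forms in (6.1), minus its mean under $\widetilde{\mathbb E}$. Choose $c_1$ so that $\|J_t\|\le2$ for $|t-s|\le c_1$. Divide the indices into two sets, each containing at least a third of the pairs, and write $\mathcal Z=\mathcal Z'+\mathcal Z''$ accordingly. Independence gives $\widetilde{\mathbb E}|\mathcal Z'|^{2k}\le CN^{-k}$ for fixed $k$. To bound $\widetilde{\mathbb E}[\delta(\mathbf X-\mathbf x)|\mathcal Z'|^{2k}]$, condition on the first set of indices and use the density bound for the second. Treat $\mathcal Z''$ in the same way. Then (6.4) yields, for $0\le k\le4$,
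$$w_q(|\mathcal Z|^{2k})\le CN^{1-k}(1-q)^{-8}\det(1+\epsilon Y^2)^{-\beta/2}\le CN^{1-k}e^{-cN\theta q}.\tag{6.6}$$

For the last inequality, note that at least $cN$ of the $Y_j^2$ exceed $c$. By (6.3), the determinant factor is therefore at most $C(1+cq^a/(1-q))^{-cN}$, with $a=1$ in the bulk and $a=2$ at the edge. Half of this power absorbs $(1-q)^{-8}$. The other half is at most $e^{-cNq^a}\le Ce^{-cN\theta q}$.

The first two forms in (6.1) are bounded on the support of $w_q$. Their common mean and the mean of the third form are, respectively,
$$\mathrm{tr}\,\frac{Y^2J_tG}{1+\epsilon Y^2}\qquad\text{and}\qquad\sqrt q\;\mathrm{tr}\,\frac{K^2YJ_t}{1+\epsilon Y^2}=O(\sqrt q).\tag{6.7}$$
Together with (6.6), this proves (2.6).

*The scaling window.* Suppose now that $N\theta q=O(1)$ and $t-s=O(N^{-1/2})$. Then $\epsilon=O(1/N)$, and the first trace in (6.7) is $\chi+o(1)$.

In the bulk $q=O(1/N)$, so (2.8) follows at once from (6.6). At the edge $K^2=1+Y+o(1)$, so the mean of the third form is $\sqrt q\,(\chi+o(1))$. By (6.6), the squared modulus of that form differs from the square of its mean by $O(N^{-3/4})=o(\theta)$ in $L^2(w_q/N)$. Since $t=O(\theta)$, we again obtain (2.8).

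It remains to prove (2.7). In this window $\mathsf C_j\to1$ uniformly in $j$. Using $\mathrm{tr}\,Y=0$, we find
$$\beta N\,\mathrm{Cov}(\mathbf X)=\mathrm{diag}(2,\,2,\,2\chi,\,2\chi,\,vI_\beta)+o(1),$$
$$\widetilde{\mathbb E}\,\mathbf X-\mathbf x=\big(0,\ 0,\ q(\tfrac12-s)\chi,\ q(\tfrac12-s)\chi,\ -\sqrt q\,(1-v)\big)+O(1/N).$$
The second vector is $O(N^{-1/2})$.

Lyapunov's theorem applies to $\sqrt N(\mathbf X-\widetilde{\mathbb E}\mathbf X)$. By (6.5), its characteristic functions have a common integrable majorant, so its densities converge uniformly. Therefore
$$\widetilde{\mathbb E}\,\delta(\mathbf X-\mathbf x)\sim\frac{(\beta N)^2}{16\pi^2\chi}\Big(\frac{\beta N}{2\pi v}\Big)^{\beta/2}\exp\Big(-\frac{\beta N}2\Big(\chi q^2(\tfrac12-s)^2+\frac{q(1-v)^2}{v}\Big)\Big).$$
By (2.2), we also have
$$\det(1+\epsilon Y^2)^{-\beta/2}\sim\exp\Big(-\frac{\beta N}{2}\Big(q(1-v)+\frac{\chi q^2}4\Big)\Big).$$
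The two inner brackets add up to $\kappa_Nq+\chi q^2(\tfrac12-s(1-s))$, and $Nq^2s(1-s)\to0$ in both settings. Substituting in (6.4) gives (2.7). $\square$
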